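# Sharp exponents for higher-dimensional Bourgain embeddings and for approximating coboundary expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan-Vered, Bennett and Nayyeri asked for analogs of the Bourgain and Bartal embedding theorems for strong $k$-metrics. Their aim was to approximate topological sparsest cuts and minimum bounding chains. We determine the optimal exponent in these questions in every dimension $d=k-1\ge2$.

Over $\mathbb R$, the worst-case distortion on $n$ points into $\ell_1$, $\ell_2$ or Steiner hypertrees is $n^{d/2}$, up to a factor $O(\sqrt{\log n})$. Over $\mathbb F_2$, the worst-case $\ell_1$ distortion is $\Theta(n^d)$, which closes a gap left by Newman and Rabinovich. Using Song's hardness theorem for the nearest codeword problem, we show that $\mathbb F_2$ coboundary expansion and minimum bounding chain are NP-hard to approximate within $n^{d-\varepsilon}$. Both can be approximated within $O(n^d)$.

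## 1. Introduction

### Definitions

Fix $d\ge2$ and put $k=d+1$. Implied constants may depend on $d$. On an $n$-element set $V$, call the $d$-simplices *cells* and the $(d-1)$-simplices *ridges*. Our complexes contain all ridges, so we identify a complex $Y$ with its set of cells.

Coefficients lie in $\mathbb F\in\{\mathbb R,\mathbb F_2\}$, and $\|\cdot\|$ is the $\ell_1$ norm or the Hamming weight. The space of $(d-1)$-cycles has dimension
$$R=\binom{n-1}{d}.$$
For a cycle $z$, let $\mathrm{fill}_Y(z)$ be the least norm of a chain in $Y$ with boundary $z$.

A *cochain* $f$ is an alternating function on oriented ridges. Its coboundary $\delta f(\sigma)=f(\partial\sigma)$ is defined for every cell $\sigma$ on $V$. Write $\|\delta f\|_Y=\sum_{\sigma\in Y}|\delta f(\sigma)|$.

Consider nonnegative functions $\mu$ on cells such that
$$\mu(\sigma)\le\sum_\tau|\gamma(\tau)|\,\mu(\tau)\qquad\text{whenever }\partial\gamma=\partial\sigma .$$

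- Over $\mathbb R$, the strictly positive ones are the *strong $k$-metrics* of [BBN]. The class $\mathcal C_{k,p}$ consists of the functions $\sigma\mapsto\|\delta F(\sigma)\|_p$, where $F$ is a cochain with values in a finite-dimensional $\ell_p$ space.
- Over $\mathbb F_2$, they are the *$d$-volumes* of [NR]. The *$\ell_1$-volumes* are the nonnegative combinations of the functions $|\delta f|$.

The *distortion* of $\mu$ into a class is the infimum of all $D$ such that $\mu/D\le\nu\le\mu$ for some $\nu$ in the class.

A *hypertree* is a set of cells whose boundaries form a basis of the cycle space. Given nonnegative weights on it, the *hypertree metric* assigns to $\sigma$ the weighted norm of the unique filling of $\partial\sigma$. A *Steiner* hypertree may use vertices outside $V$.

Let $\|[f]\|=\min\{\|f'\|:\delta f'=\delta f\}$, the distance from $f$ to the $(d-1)$-coboundaries. The *coboundary expansion* of $Y$ is
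$$h(Y)=\min_{\delta f\ne0}\frac{\|\delta f\|_Y}{\|[f]\|}.$$
Computing it over $\mathbb F_2$ is the version of topological sparsest cut that we study. The normalized expansion $\tilde h(Y)$ weights each ridge in $\|f'\|$ by its degree in $Y$.

### Previous results

For ordinary metrics, the worst-case distortion into $\ell_1$ or $\ell_2$ is $\Theta(\log n)$ [Bou, LLR]. Distributions over trees achieve polylogarithmic expected stretch [Bar].

**Real coefficients.** [BBN] prove that strong $k$-metrics embed isometrically into $\mathcal C_{k,\infty}$, but not always into $\mathcal C_{k,p}$ for finite $p$. They propose Bourgain and Bartal analogs as future work. Their apex extension lifts the $\Omega(\log n)$ lower bound for metrics. I know of no better earlier bound.

**Coefficients in $\mathbb F_2$.** Newman and Rabinovich [NR] prove an upper bound of $O(n^d)$ for $\ell_1$-volumes, and a lower bound of $\tilde\Omega(n^{1/5})$ for $d=2$. For affine maps to Hilbert space, Dotterrer [Dot] proves a filling distortion bound of $n^{(d-1)/d^2-\varepsilon}$. He suggests that $|Y|^{1-\varepsilon}$ may be attainable for $d=2$.

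For $d=2$, inserting the later filling estimate of Dotterrer, Guth and Kahle [DGK] into these arguments gives $n^{2-\varepsilon}$. That estimate counts triangulated surfaces and is specific to dimension two. None of these results controls real fillings, which may be fractional.

**Complexity.** Kozlov and Meshulam [KM] call the efficient estimation of coboundary expansion a major challenge. The Laplacian gap does not satisfy a Cheeger inequality with $h$ [GW, SKM], but this leaves open whether some other computable parameter does. For graphs, uniform sparsest cut was recently shown to be NP-hard within every constant factor [OAI]. Constant-factor hardness is known for minimum bounding chain and homology localization [BMN, CF].

### Results

**Theorem 1 (real coefficients).** Let $n$ be large.

1. For $1\le p\le2$, every $n$-point strong $k$-metric has distortion $O(n^{d/2})$ into $\mathcal C_{k,p}$. Some $n$-point strong $k$-metric has distortion $\Omega(n^{d/2}/\sqrt{\log n})$.
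2. Every $n$-point strong $k$-metric has distortion $O(n^{d/2})$ into a single Steiner hypertree. Some $n$-point strong $k$-metric forces expected stretch $\Omega(n^{d/2}/\sqrt{\log n})$ in every distribution over dominating Steiner hypertrees.
3. For $2<p<\infty$, the worst-case distortion into $\mathcal C_{k,p}$ is $\Omega((n^d/\log n)^{1/p})$ and at most $n^{\min\{d/2,\,(d+1)/p\}}$.

**Theorem 2 (coefficients in $\mathbb F_2$).** The worst-case distortion of $n$-point $d$-volumes into $\ell_1$-volumes is $\Theta(n^d)$. The lower bound is attained by the filling volume of an unweighted complex $Y$ with $\Theta(n^d)$ cells. Every affine map of this $Y$ to Hilbert space has filling distortion $\Omega(|Y|)$.

**Theorem 3 (approximability over $\mathbb F_2$).** Fix $\varepsilon>0$, and consider unweighted complexes with $n$ vertices and at most $n^d$ cells.

1. It is NP-hard to distinguish $h(Y)\ge n^{-\varepsilon}$ from $h(Y)\le n^{-d+\varepsilon}$. The same holds for $\tilde h$.
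2. Given $Y$ and a cell $\tau$, it is NP-hard to approximate $\mathrm{fill}_Y(\partial\tau)$ within $n^{d-\varepsilon}$.
3. Both $h(Y)$ and $\mathrm{fill}_Y$ can be approximated within $O(n^d)$ in polynomial time, for any number of cells.

The hardness statements use a recent preprint of Song [Song], stated in Section 6. Nothing else depends on it.

**Corollary (no computable Cheeger inequality).** Unless P = NP, there is no polynomial-time computable $\lambda(Y)\ge0$ with $c\lambda^a\le\tilde h\le C\lambda^b$ on all pure $d$-complexes, for any positive constants $a,b,c,C$.

Indeed, such a $\lambda$ would separate the two cases of Theorem 3(1) for $\varepsilon<\min\{1,b/a\}$. The complexes we construct are pure.

All the lower bounds use one tool: any bounded-degree linear system in $N$ variables can be realized by a complex on only $O(N^{1/d})$ vertices. The real case also needs an $\ell_1$ inequality for a transform computable with $O(m\log m)$ additions, proved in Section 3.

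### Two standard facts

**(F1)** Fix a vertex $o$. Every coboundary equals $\delta f$ for a unique $f$ that vanishes on the ridges through $o$. We call this $f$ *normalized*. It satisfies $f(\rho)=\delta f(o\rho)$, so a coboundary is determined by its values on the cells through $o$.

**(F2)** Each ridge lies in fewer than $n$ cells. Hence $\sum_\sigma|\delta f(\sigma)|\le n\|[f]\|$, where the sum is over all cells on $V$.

## 2. Realizing sparse matrices on few vertices

Call a matrix *$\Delta$-sparse* if its entries lie in $\{0,\pm1\}$ and each row and column has between $1$ and $\Delta$ nonzero entries. Put $h(A)=\min_{x\neq0}\|Ax\|/\|x\|$.

**Theorem 4.** There is $C=C(d,\Delta)$ with the following property. Let $A$ be $\Delta$-sparse with $N$ columns, and let $n\ge CN^{1/d}$. In polynomial time one can construct:

- a pure complex $Y$ on $n$ vertices with $|Y|\le n^d$;
- distinct cells $\sigma_e\in Y$, one for each row $e$;
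- distinct cells $\tau_i\notin Y$, one for each column $i$.

Writing $x(f)=(\delta f(\tau_i))_{i\le N}$, these satisfy:

**(a)** $\|Ax(f)\|\le\|\delta f\|_Y$ for every cochain $f$.

**(b)** For every $x\in\mathbb F^N$ there is a cochain $f_x$ with $x(f_x)=x$, with $\delta f_x(\sigma_e)=(Ax)_e$ for all $e$, and with $\delta f_x=0$ on the rest of $Y$.

**(c)** If $\lambda_i=\min\{\|y\|:A^{\mathsf T}y=\mathbf e_i\}$, then $\lambda_i\le\mathrm{fill}_Y(\partial\tau_i)\le C\lambda_i$.

**(d)** $h(A)/C\le\tilde h(Y)\le h(Y)\le2h(A)$.

Ding, Kyng, Probst Gutenberg and Zhang [DKPZ] encode linear equations in 2-complexes, building on gadgets of Maxwell and Nayyeri. Here we also need a complete skeleton, control of expansion, and the optimal number of vertices. The last of these comes from a greedy harmonious coloring, as in [ML] for graphs.

**Lemma 5.** Let $\Gamma$ be any simplicial complex on $N_0$ vertices in which each vertex lies in at most $b$ faces. In polynomial time one can color its vertices with $O(b^2N_0^{1/d})$ colors so that no face repeats a color and distinct ridges have distinct color sets.

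*Proof.* Let $L=\lceil N_0^{1/d}\rceil$. Color the vertices one at a time, maintaining two conditions.

1. Vertices at distance one or two have different colors.
2. For $1\le j\le d$, each $j$-set of colors is the color set of at most $L^{d-j}$ fully colored faces.

When we color $v$, condition 1 forbids at most $b+b^2$ colors. It also ensures that distinct faces through $v$ get distinct color sets. So each count in condition 2 rises by at most one.

Let $F\ni v$ be a face with $j\le d$ vertices whose other vertices are already colored, with color set $S$. At most $bL^{d-j+1}$ fully colored $j$-vertex faces have a color set containing $S$. For $j=1$ this holds because $N_0\le L^d$. For $j\ge2$ it holds because each such face contains one of the at most $L^{d-j+1}$ faces with color set $S$.

Hence at most $bL$ sets $S\cup\{c\}$ have reached their limit $L^{d-j}$. In total, at most $b+b^2+b^2L$ colors are forbidden at $v$. The case $j=d$ of condition 2 gives the conclusion. ∎

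*Proof of Theorem 4.* Constants in this proof may depend on $\Delta$.

**Step 1: one strip for each row.** For each column $i$, take an oriented ridge $\rho_i$ on $d$ new vertices.

For a row $e$ with $r$ nonzero entries, let $\ell=(2d+1)r$. On new vertices $1,\dots,\ell+d$, take the cells
$$s_j=\{j,j+1,\dots,j+d\},\qquad 1\le j\le\ell .$$
Consecutive cells share a ridge, which we call *inner*. Every other ridge of the strip lies in exactly one of its cells. Orient the cells so that the inner ridges cancel in $\partial\sum_js_j$.

For the $r$ indices $j$ divisible by $2d+1$, call $s_j\setminus\{j+1\}$ a *port*. Since $d\ge2$, a port contains both $j$ and $j+d$, so it is not inner. No cell meets two ports.

Identify the ports with the $r$ ridges $\rho_i$ for which $A_{ei}\ne0$. Choose the vertex bijections so that $\rho_i$ has coefficient $A_{ei}$ in $\partial\sum_js_j$. Both signs are available because a ridge has at least two vertices.

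Every ridge of a strip other than a port has a vertex outside all ports, so it belongs to no other strip. Call the $\rho_i$ and the inner ridges *live*, and call all other ridges *dead*. For strip $e$ we have
$$\partial\sum_j s_j=\sum_iA_{ei}\rho_i+\sum_{\rho\text{ dead in strip }e}\pm\rho. \tag{1}$$

**Step 2: compression.** The union $\Gamma$ of the strips has $O(N)$ vertices, each in $O(1)$ faces. Replace each vertex by its color from Lemma 5. This map commutes with $\partial$. It is injective on ridges, and therefore on cells. So all incidences between ridges and cells are preserved, including (1). For large $C$, the image uses at most $n/2-1$ vertices. We identify $\Gamma$ with this image.

**Step 3: coning.** Add a vertex $o$ and at least $n/2$ *spare* vertices, for a total of $n$. All new ridges are dead. Define
$$Y=\{\text{cells of }\Gamma\}\cup\{o\rho:\rho\text{ dead},\ o\notin\rho\}.$$
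Let $\tau_i=o\rho_i$, and let $\sigma_e$ be the last cell of strip $e$.

For large $C$ we have $|Y|\le O(N)+\binom nd\le n^d$. Every ridge avoiding $o$ has degree between $1$ and $\Delta+2$. Every ridge through $o$ extends to a cell of $Y$ by adding a spare vertex. Thus $Y$ is pure.

**Proof of (a).** Normalize $f$ at $o$. Then $x(f)_i=f(\rho_i)$, and $f(\rho)=\delta f(o\rho)$ for every ridge $\rho$ avoiding $o$. Applying $f$ to (1) gives
$$(Ax(f))_e=\delta f(\gamma_e). \tag{2}$$
Here $\gamma_e$ is a fixed signed sum of the cells of strip $e$ and the cones over its dead ridges. The chains $\gamma_e$ have disjoint supports in $Y$, each of size $O(1)$. This proves (a).

We record one more estimate. Applying $f$ to $\partial(s_1+\dots+s_j)$ expresses its value on an inner ridge as a signed sum. The terms are values of $\delta f$ on the strip, and values of $f$ on the strip's ports and dead ridges. Summing over all ridges gives, for normalized $f$,
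$$\|f\|=O\big(\|x(f)\|+\|\delta f\|_Y\big). \tag{3}$$

**Proof of (b).** Put $f_x(\rho_i)=x_i$, and put $f_x=0$ on dead ridges. In each strip, choose the inner values successively so that $\delta f_x$ vanishes on $s_1,\dots,s_{\ell-1}$. Then (1) gives $\delta f_x(s_\ell)=(Ax)_e$.

**Proof of (c).** Suppose $\gamma$ is a chain in $Y$ with $\partial\gamma=\partial\tau_i$. For every $x$,
$$x_i=\delta f_x(\gamma)=\sum_e\gamma(\sigma_e)(Ax)_e.$$
So $y_e=\gamma(\sigma_e)$ solves $A^{\mathsf T}y=\mathbf e_i$, and $\|y\|\le\|\gamma\|$.

Conversely, let $A^{\mathsf T}y=\mathbf e_i$ and put $\gamma=\sum_ey_e\gamma_e$. By (2), $\delta f(\gamma)=\delta f(\tau_i)$ for every $f$. Hence $\partial\gamma=\partial\tau_i$, and $\|\gamma\|=O(\|y\|)$.

**Proof of (d).** For every spare vertex $u$ we have $\delta f_x(u\rho_i)=x_i$. By (F2), $\|[f_x]\|\ge\|x\|/2$. Together with (b), this gives $h(Y)\le2h(A)$. Since all degrees are positive, $\tilde h(Y)\le h(Y)$.

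For the remaining inequality, assume $h(A)>0$, and note that $h(A)\le\Delta$. By (a) and (3), every normalized $f$ satisfies $\|f\|=O(\|\delta f\|_Y/h(A))$. Such an $f$ is supported on ridges of bounded degree, so its degree-weighted norm obeys the same bound. ∎

## 3. An $\ell_1$ inequality

For the orthogonal Hadamard matrix $H$, the norm $\|Hu\|_1$ can be as small as $\|u\|_1/\sqrt m$. Adding a random rotation would repair this, as in Kashin's theorem, but a dense matrix needs too many gates. We show that one signed permutation suffices.

**Lemma 6.** There is an absolute constant $C_0$ such that, for every orthogonal $m\times m$ matrix $H$, some signed permutation matrix $\Pi$ satisfies
$$\|u\|_1\le C_0\big(\|Hu\|_1+\|H\Pi u\|_1\big)\qquad\text{for all }u\in\mathbb R^m .$$

*Proof.* **Counting level sets.** For $\theta>0$, let
$$T_\theta(v)=\{\omega\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_m\}:\langle\omega,v\rangle>\theta\}.$$
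This set contains no antipodal pair, so it has at most $m$ elements.

For $1\le s\le m$, put $L=L_s=\ln(2em/s)>1$. Let $\mathcal F_s$ be the family of all sets $T_\theta(v)$ for which $Hv$ has at most $s$ nonzero entries.

To count $\mathcal F_s$, rescale so that $\theta=1$. The vector $v$ lies in one of $\binom ms\le e^{sL}$ subspaces of dimension $s$. Shrinking $v$ slightly preserves $T_1(v)$ and moves $v$ off all the hyperplanes $\langle\omega,v\rangle=1$. These hyperplanes cut each subspace into at most $\sum_{j\le s}\binom{2m}{j}\le e^{sL}$ regions. Hence $|\mathcal F_s|\le e^{2sL}$.

**Choosing $\Pi$.** We claim that some $\Pi$ satisfies, for all $s$ and all $P,Q\in\mathcal F_s$ with $|P|>2s$,
$$|\Pi P\setminus Q|\le2s\quad\Longrightarrow\quad\Big(\frac{|Q|}{2m}\Big)^{|P|-2s}\ge e^{-7sL}. \tag{4}$$

Take $\Pi$ uniformly at random, and fix $P,Q$ for which the right-hand inequality fails. If the left-hand condition holds, some $|P|-2s$ elements of $P$ all map into $Q$. There are $\binom{|P|}{2s}\le e^{2sL}$ choices for these elements. Each choice maps into $Q$ with probability at most $(|Q|/2m)^{|P|-2s}<e^{-7sL}$.

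There are at most $e^{4sL}$ pairs $P,Q$. So the total failure probability is at most
$$\sum_se^{-sL_s}\le\sum_{s\ge1}(2e)^{-s}<1.$$
Fix a $\Pi$ satisfying (4).

**Bounding the entries of $u$.** Put $y=Hu$ and $y'=H\Pi u$. Let $t_s(y)$ be the Euclidean norm of $y$ after its $s$ largest entries in absolute value are deleted. Fix $s$ and any
$$\theta>\frac{t_s(y)+t_s(y')}{\sqrt s}.$$

There are vectors $v,v'$ such that $Hv$ and $Hv'$ each have at most $s$ nonzero entries, and
$$\|u-v\|_2<\theta\sqrt s,\qquad\|\Pi u-v'\|_2<\theta\sqrt s .$$
Each of these two differences exceeds $\theta$ in absolute value in at most $s$ coordinates.

Let $N_j=\#\{i:|u_i|>j\theta\}$. For $j\ge0$, the sets $P=T_{(j+3)\theta}(v)$ and $Q=T_{(j+1)\theta}(v')$ therefore satisfy
$$|P|\ge N_{j+4}-s,\qquad|Q|\le N_j+s,\qquad|\Pi P\setminus Q|\le2s .$$
Either $|P|\le2s$ or (4) applies. In both cases,
$$N_{j+4}\le3s+\frac{7sL}{\ln\big(2m/\min\{m,N_j+s\}\big)} .$$

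Taking $j=0$ gives $N_4\le14sL$. Taking $j=4$ then gives
$$N_8\le3s+\frac{7sL}{\max\{\ln2,\ L-1-\ln(15L)\}}\le Ks$$
for an absolute integer $K$.

Let $u^*$ be the decreasing rearrangement of $|u|$, padded with zeros. We have shown that
$$u^*_{Ks+1}\le\frac{8\,(t_s(y)+t_s(y'))}{\sqrt s}.$$

**Summing.** We use the Stechkin-type inequality $\sum_s t_s(y)/\sqrt s\le2\|y\|_1$. For the indicator of $\{1,\dots,j\}$, it follows from $\sum_{s<j}\sqrt{j/s}\le2j$. In general, $y^*$ is a nonnegative combination of such indicators, and the triangle inequality applies.

Also $\|u\|_\infty\le\|u\|_2=\|y\|_2\le\|y\|_1$. Therefore
$$\|u\|_1\le K\|u\|_\infty+K\sum_{s=1}^mu^*_{Ks+1}\le17K\big(\|y\|_1+\|y'\|_1\big).\qquad∎$$

## 4. Proof of Theorem 1

### Upper bounds for $\mathcal C_{k,p}$

On the $R$-dimensional cycle space, define the norm
$$\|z\|_\mu=\min\Big\{\sum_\tau|\gamma(\tau)|\,\mu(\tau):\partial\gamma=z\Big\}.$$
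Since $\mu$ is a strong $k$-metric, $\|\partial\sigma\|_\mu=\mu(\sigma)$.

By John's theorem, there is a linear map $F$ to Euclidean space with $\|z\|_\mu/\sqrt R\le\|Fz\|_2\le\|z\|_\mu$. Any linear extension of $F$ to all $(d-1)$-chains is a cochain giving distortion at most $\sqrt R$.

Finite-dimensional Euclidean spaces embed linearly and almost isometrically into finite-dimensional $\ell_p$ spaces. So the bound $\sqrt R$ holds for every $p$. The bound $\binom nk^{1/p}$ follows by comparing the $\ell_p$ and $\ell_\infty$ norms in the isometric embedding of [BBN], which has $\binom nk$ coordinates.

### Lower bound for $1\le p\le2$

Let $m$ be a power of two, and let $W$ be the $m\times m$ Walsh–Hadamard matrix with entries $\pm1$. Apply Lemma 6 to $H=W/\sqrt m$ to get $\Pi$.

Two fast Walsh–Hadamard transforms compute $u\mapsto(Wu,W\Pi u)$ using $2m\log_2m$ gates of the form $c=\pm a\pm b$. Let $A$ have one column for each input and each gate, and one row for each gate equation. Then $A$ is 4-sparse, and $\ker A$ consists of the correct computations.

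Choose $m=\Theta(n^d/\log n)$ so that Theorem 4 realizes $A$ on $n$ vertices. Let $I$ be the set of $m$ inputs and $J$ the set of $2m$ outputs.

The linear map $x\mapsto x_J-(Wx_I,W\Pi x_I)$ vanishes on $\ker A$, so it factors through $A$. Hence, for some $\Lambda=\Lambda(m)\ge1$ and all $x$,
$$\sqrt m\,\|x_I\|\le C_0\|x_J\|+\Lambda\|Ax\| .$$
By Theorem 4(a), every function $\nu=|\delta f|$ satisfies
$$\sqrt m\sum_{i\in I}\nu(\tau_i)\le C_0\sum_{i\in J}\nu(\tau_i)+\Lambda\sum_{\sigma\in Y}\nu(\sigma). \tag{5}$$

This inequality is linear in $\nu$. For $1\le p\le2$, the space $\ell_p$ embeds linearly and isometrically into $L_1$. Integrating shows that (5) holds for every $\nu\in\mathcal C_{k,p}$.

Let $x^j$ be the correct computation on input $\mathbf e_j$, and put $f_j=f_{x^j}$. With $\eta=1/(\Lambda|Y|)$, define
$$\mu(\sigma)=\eta+\max_{j\le m}|\delta f_j(\sigma)| .$$

This is a strong $k$-metric. The second term satisfies the defining inequality because $\partial\gamma=\partial\sigma$ implies $\delta f_j(\sigma)=\delta f_j(\gamma)$. The constant term satisfies it because $d+1=\|\partial\gamma\|\le(d+1)\|\gamma\|$.

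By Theorem 4(b), $\mu=\eta$ on $Y$. Since all entries of $W$ and $W\Pi$ are $\pm1$, we have $\mu(\tau_i)=1+\eta\le2$ for all $i\in I\cup J$. If $\mu/D\le\nu\le\mu$ and $\nu$ satisfies (5), then
$$m^{3/2}/D\le4C_0m+1.$$
Hence $D=\Omega(\sqrt m)=\Omega(n^{d/2}/\sqrt{\log n})$.

### Lower bound for $p>2$

Use the same complex, and let $J'$ be the outputs of $W$. We have
$$\|Wu\|_p\le\|Wu\|_2=\sqrt m\,\|u\|_2\le m^{1-1/p}\|u\|_p.$$
Argue as above, applying Minkowski's inequality across coordinates. For some $\Lambda'$ independent of $\nu$, every $\nu\in\mathcal C_{k,p}$ satisfies
$$\Big(\sum_{i\in J'}\nu(\tau_i)^p\Big)^{1/p}\le m^{1-1/p}\Big(\sum_{i\in I}\nu(\tau_i)^p\Big)^{1/p}+\Lambda'\sum_{\sigma\in Y}\nu(\sigma).$$

Now take $\mu=\eta+\sum_j|\delta f_j|$. It equals $1+\eta$ on inputs, $m+\eta$ on outputs, and $\eta$ on $Y$. For small $\eta$, the displayed inequality gives $m^{1+1/p}/D\le2m$. So $D\ge m^{1/p}/2$.

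### Hypertrees

Hypertree metrics lie in $\mathcal C_{k,1}$ [BBN], and so do their restrictions to $V$. The expectation $\bar\nu$ of a random Steiner hypertree metric therefore satisfies (5). If $\mu\le\bar\nu\le D\mu$, applying the first lower bound to $\bar\nu/D$ gives $D=\Omega(\sqrt m)$.

For the upper bound, we show that **every member of $\mathcal C_{k,1}$ given by rational cochains is the restriction of a Steiner hypertree metric.** This suffices by part 1 and rational approximation.

After scaling, let $\nu=\sum_j|\delta g_j|$, where the $g_j$ are integer cochains normalized at some $o\in V$. Write a program with inputs $u_j$ that computes
$$x_\rho=\sum_ju_jg_j(\rho)$$
for each ridge $\rho\subset V\setminus\{o\}$. Each gate is a signed sum of at most two distinct earlier variables, so doubling is done by copying and adding. Make each output a copy that is never used again.

Let $A$ have one row for each gate equation and one row that reads each input. It is square and unitriangular. Carry out Steps 1 and 3 of Theorem 4 with apex $o$, using $\rho$ itself as the ridge of $x_\rho$. Skip the compression and the spare vertices. Each row contains at most one output, so its ports remain disjoint. The proofs of (a), (b) and (3) are unchanged.

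Each strip has one more cell than it has inner ridges, and $A$ is square. So $|Y|$ equals the number of ridges avoiding $o$, which is the dimension of the cycle space. By (a), (3) and the invertibility of $A$, no nonzero coboundary vanishes on $Y$. Hence $Y$ is a hypertree.

Give weight 1 to the cells $\sigma_j$ of the input rows, and weight 0 to all others. Let $f_j$ be the cochain from (b) for the correct computation on input $\mathbf e_j$. On $Y$, the coboundary $\delta f_j$ is the indicator of $\sigma_j$. So the coefficient of $\sigma_j$ in the filling of $\partial\sigma$ is $\delta f_j(\sigma)$. Since $f_j=g_j$ on the ridges in $V$, the hypertree metric restricts to $\nu$. ∎

## 5. Proof of Theorem 2

The upper bound $O(n^d)$ is in [NR]. For the lower bound we use a sparse system that is locally satisfiable but far from satisfiable, as in the XOR lower bounds of Grigoriev and Schoenebeck.

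Let $M$ be a large multiple of 6. Take the parity-check matrix of a $(3,6)$-regular binary code of length $M$ and linear distance [Gal]. Delete redundant checks and transpose. The resulting matrix $B$ has these properties, for an absolute $\alpha>0$:

- it is 6-sparse, with $M$ rows and at most $M/2$ columns;
- its columns are linearly independent;
- any set of at most $\alpha M$ rows is linearly independent.

Hamming balls of radius $M/10$ have at most $2^{0.47M}$ points. So some $b\in\mathbb F_2^M$ is at distance at least $M/10$ from the column space of $B$. Also fix a cubic graph $G$ on $[M]$ with edge expansion at least an absolute $\beta>0$.

Let $A$ act on pairs $(y,z)$, where $z\in\mathbb F_2^M$, with rows
$$(By)_i+b_iz_i\quad(i\in[M]),\qquad z_i+z_j\quad(ij\in G).$$
This matrix is 6-sparse. Choose $M=\Theta(n^d)$ so that Theorem 4 realizes it on $n$ vertices. Write $\tau_i$ for the cell of $z_i$.

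**Cuts are large.** If $z$ has at most $M/20$ zeros, then at least $M/20$ rows of the first kind are nonzero. Otherwise, at least $\beta\min\{\|z\|,M/20\}$ rows of the second kind are nonzero. Thus $\|A(y,z)\|\ge c\|z\|$ for an absolute $c>0$. By Theorem 4(a), every $\ell_1$-volume $\nu$ satisfies
$$c\sum_{i\le M}\nu(\tau_i)\le\sum_{\sigma\in Y}\nu(\sigma). \tag{6}$$

Since $B$ is injective, so is $A$. Hence $h(Y)>0$, and every cycle has a filling in $Y$. It follows that $R\le|Y|\le n^d$, and that $\mu(\sigma)=\mathrm{fill}_Y(\partial\sigma)$ is a $d$-volume equal to 1 on $Y$.

**Fillings are large.** Take any set of at most $\alpha M$ rows of $A$, and put $z=(1,\dots,1)$. All rows of the second kind vanish. By the independence of the corresponding rows of $B$, some $y$ makes the chosen rows of the first kind vanish too. So the linear form $z_i$ is not a sum of at most $\alpha M$ rows of $A$. By Theorem 4(c), $\mu(\tau_i)>\alpha M$.

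If $\mu/D\le\nu\le\mu$, then (6) gives $c\alpha M^2/D\le n^d$. Hence $D=\Omega(n^d)$.

Finally, the filling distortion of an affine map $\phi$ compares $\mathrm{fill}_Y(z)$ with the Euclidean filling volume of $\phi(z)$, over all cycles $z$ [Dot]. For $z=\partial\sigma$, the latter is the Euclidean volume of $\phi(\sigma)$. Euclidean volumes are $\ell_1$-volumes [NR], so the filling distortion is $\Omega(n^d)=\Omega(|Y|)$. ∎

## 6. Proof of Theorem 3

Throughout this section $\mathbb F=\mathbb F_2$. We use the following theorem, which improves a 2026 polynomial-factor hardness result of OpenAI.

**Theorem (Song [Song]).** Fix $0<\xi<1$. Given a linear code $\mathcal K\subseteq\mathbb F_2^m$, a vector $t$ and an integer $r$, it is NP-hard under deterministic reductions to distinguish
$$\text{YES: }\operatorname{dist}(t,\mathcal K)\le r\qquad\text{from}\qquad\text{NO: }\operatorname{dist}(t,\mathcal K)>gr,\quad g=m^\xi .$$

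Our reductions turn any exponent $\xi$ for this problem into hardness $n^{d\xi-\varepsilon}$. Encoding a dense parity-check matrix directly would lose a constant fraction of the exponent. We avoid this loss with a tensor power, whose checks are short compared with its length.

After discarding instances that can be decided in polynomial time, we may assume that $m$ is large, $t\notin\mathcal K$, and $1\le r<m/g$.

Fix a large integer $s$. Implied constants in the reductions may depend on $s$. For $1\le q\le m$, put $\ell=m+q$ and
$$\mathcal K_q=\{(c+zt,\underbrace{z,\dots,z}_{q}):c\in\mathcal K,\ z\in\mathbb F_2\}\subseteq\mathbb F_2^\ell .$$
Let $P$ be a parity-check matrix of $\mathcal K_q$ with independent rows. For an array $X\in\mathbb F_2^{[\ell]^s}$, the *line checks* are the rows of $P$ applied to all axis-parallel lines of $X$.

### Reducing the degrees

Each reduction starts with a matrix $A_0$ acting on arrays, with no zero rows and at most $w=s\ell+1$ ones in each row and column. We convert it into a 3-sparse matrix $A$.

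Give each entry of $X$ a chain of $w$ copies. Evaluate each row of $A_0$ by a chain of partial sums, using a separate copy for each occurrence of an entry. The columns of $A$ are the entries, copies and partial sums. Its rows are the gate equations, together with one *output row* reading each final sum. It has $O(m^{s+1})$ rows and columns.

Let $\hat X$ be the correct computation on input $X$. Changing one input, or making one gate faulty, changes at most $3w^2$ variables. By linearity, if $x$ is any assignment with input part $X$, then
$$\|A\hat X\|=\|A_0X\|,\qquad\|X\|\le\|\hat X\|\le3w^2\|X\|,\qquad\|x-\hat X\|\le3w^2\|Ax\|. \tag{7}$$

Put $n=\lceil m^{(s+2)/d}\rceil$. For large $m$, Theorem 4 applies with this $n$ to both $A$ and $A^{\mathsf T}$.

### Part 1: coboundary expansion

Take $q=\lfloor gr\rfloor$, and let $S=[m]\subset[\ell]$. Let $A_0X$ list all line checks and all entries of $X$ in $S^s$. Let $Y$ realize the resulting matrix $A$.

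**YES case.** Some $v\in\mathcal K_q$ has $1\le\|v_S\|\le r$ and $\|v\|\ge q+1>gr$. The array $X=v^{\otimes s}$ passes all line checks, so
$$\|A_0X\|=\|v_S\|^s\le g^{-s}\|X\|.$$
By (7), $h(A)\le m^{-\xi s}$.

**NO case.** Every $v\in\mathcal K_q$ satisfies $\|v\|\le2\|v_S\|$. Hence every $v\in\mathbb F_2^\ell$ satisfies
$$\|v\|\le2\|v_S\|+\ell\|Pv\| .$$

Let $X^{(j)}$ be the restriction of $X$ to $S^j\times[\ell]^{s-j}$. Let $a_j$ be the number of failed line checks in direction $j$. Summing the last inequality over the lines of $X^{(j-1)}$ in direction $j$ gives
$$\|X^{(j-1)}\|\le2\|X^{(j)}\|+\ell a_j.$$
Iterating, we get $\|X\|\le2^s\ell\|A_0X\|$.

Now let $x$ be any assignment, with input part $X$. By (7) and 3-sparsity,
$$\|A_0X\|\le\|Ax\|+3\|x-\hat X\|\le10w^2\|Ax\|.$$
Consequently
$$\|x\|\le3w^2\|Ax\|+3w^2\|X\|=O(m^5)\,\|Ax\|,$$
so $h(A)=\Omega(m^{-5})$.

**Conclusion.** By Theorem 4(d), both $h(Y)$ and $\tilde h(Y)$ are
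$$O\big(n^{-d\xi s/(s+2)}\big)\ \text{ in the YES case},\qquad\Omega\big(n^{-5d/(s+2)}\big)\ \text{ in the NO case}.$$
Taking $s$ large and $\xi$ close to 1 proves part 1.

### Part 2: minimum bounding chain

Take $q=1$. Let $A_0X$ list all line checks and the corner entry $X_{\ell,\dots,\ell}$. Let $i$ be the output row of $A$ for the corner. The solutions of $Ax=\mathbf e_i$ are exactly the vectors $\hat X$ for which $X$ passes all line checks and has corner 1.

**YES case.** Some $v\in\mathcal K_1$ has last coordinate 1 and weight at most $r+1$. By (7), $X=v^{\otimes s}$ gives a solution of weight $O(m^2r^s)$.

**NO case.** A line through the corner is a codeword ending in 1, so it has more than $gr$ nonzero entries. Each of these entries is the corner of a separate $(s-1)$-dimensional slice. By induction on $s$, every solution has weight at least $(gr)^s$.

Let $Y$ realize $A^{\mathsf T}$. By Theorem 4(c), $\mathrm{fill}_Y(\partial\tau_i)$ differs between the two cases by a factor $\Omega(m^{\xi s-2})$. This exceeds $n^{d-\varepsilon}$ when $s$ is large and $\xi$ is close to 1.

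### Part 3: matching algorithms

If a nonzero cycle has a filling in $Y$, Gaussian elimination finds one with at most $R$ cells. This is an $R$-approximation.

For expansion, let $\kappa$ be the largest number of pairwise disjoint hypertrees in $Y$. It is computable in polynomial time by matroid base packing [Edm]. We claim that
$$\kappa/R\le h(Y)\le4(d+1)\kappa .$$

If $\kappa=0$, some nonzero coboundary vanishes on $Y$, so $h(Y)=0$. Assume $\kappa\ge1$. A nonzero coboundary is nonzero on every hypertree, and $\|[f]\|\le R$ by (F1). This gives the lower bound.

Since $Y$ does not contain $\kappa+1$ disjoint hypertrees, Edmonds' base packing theorem gives a set $Z\subseteq Y$ with
$$|Y\setminus Z|<(\kappa+1)a,\qquad a=R-\operatorname{rank}\{\partial\sigma:\sigma\in Z\}\ge1 .$$

The coboundaries vanishing on $Z$ form a space $U$ of dimension $a$. By (F1), each vertex lies in at least $a$ cells on which $U$ is not identically zero. So there are at least $na/(d+1)$ such cells.

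A uniformly random element of $U$ is nonzero on half of these cells in expectation. By (F2), some $\delta f\in U$ therefore has $\|[f]\|\ge a/(2(d+1))$. Since $\|\delta f\|_Y\le|Y\setminus Z|<2\kappa a$, the upper bound follows. ∎

## 7. What remains open

Theorem 1 leaves a factor $\sqrt{\log n}$ for $p\le2$ and a gap in the exponent for $p>2$. Its hypertree upper bound uses Steiner vertices. In Theorem 3(1), I do not know whether $n^{-\varepsilon}$ can be replaced by a constant.
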